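\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
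\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A geometric characterization of eigenpoints]{A geometric characterization of configurations of eigenpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which finite subsets of $\PP^n$ are the eigenpoints of a tensor of order $d$? We prove that for $d\ge n^5$, and for $d\ge 10$ when $n=3$, the reduced finite eigenschemes are exactly the sets of $((d-1)^{n+1}-1)/(d-2)$ points that are cut out by hypersurfaces of degree $d$ and obey explicit bounds on the number of points on a subvariety. No genericity is assumed. We also prove, for every $n\ge 2$ and $d\ge 3$, that the configurations coming from symmetric tensors are singled out by an orthogonality condition at each point. In particular, we describe the sets of $15$ points that are the eigenpoints of a cubic surface.
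\end{abstract}

\maketitle

\section{Introduction}

Eigenvectors of tensors go back to Lim \cite{Lim} and Qi \cite{Qi}. Once an orthonormal basis of $\CC^{n+1}$ is fixed, a tensor of order $d$ gives forms $g_0,\dots,g_n$ of degree $d-1$, and its \emph{eigenpoints} are the points $x\in\PP^n$ such that
\begin{equation}\label{eq:eigen}
g_i(x)=\lambda x_i,\qquad i=0,\dots,n,
\end{equation}
for some $\lambda\in\CC$. The same sets occur as the fixed points of self-maps of $\PP^n$ and as the singular points of foliations by curves. When the tensor is symmetric, so that $g_i=\partial_if$, they give the critical rank one approximations of the form $f$.

The number of eigenpoints is well understood. For $d\ge 3$ put
$$
w_m=1+(d-1)+\dots+(d-1)^m=\frac{(d-1)^{m+1}-1}{d-2}.
$$
A general tensor has $w_n$ distinct eigenpoints \cite{CS}. We call a set of $w_n$ points arising in this way an \emph{eigenconfiguration of order $d$}. These sets are usually in very special position, and the problem is to recognize them by their geometry.

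In the plane the problem was solved by Abo, Seigal and Sturmfels \cite{ASS} for $d=3$, and by Beorchia, Galuppi and Venturello \cite{BGV} in general. A set of $d^2-d+1$ points of $\PP^2$ is an eigenconfiguration if and only if it lies on exactly three independent curves of degree $d$, no $d+1$ of its points are collinear, and no $kd$ of them lie on a curve of degree $k$ for $2\le k\le d-1$. For the point of view of plane foliations, see \cite{CO}.

In higher dimension, the case of cubic surfaces is Question 16 of \cite{RS}, and it was studied in \cite{CGKS}. The paper \cite{BGV2} describes the determinantal equations of eigenschemes, and bounds the number of eigenpoints on an irreducible curve of degree less than $d$. Beorchia and Mir\'o-Roig \cite{BM} show that a general eigenconfiguration is the intersection of two determinantal curves on a determinantal surface, and that no hypersurface of degree $d-1$ contains $w_n-1$ of its points. They obtain a converse for $n=3$, under the assumption that the points are already given as the intersection of two arithmetically Cohen--Macaulay curves, of prescribed degree and genus, on a general surface through a line. They leave open the geometric description of eigenconfigurations in $\PP^n$.

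Our main result is such a description, of the same kind as the planar one, in every dimension and for all large $d$. For a set $Z\subset\PP^n$ of $w_n$ points, consider the following conditions.
\begin{itemize}
\item[(E1)] $Z$ is cut out, as a scheme, by hypersurfaces of degree $d$.
\item[(E2)] No connected curve of degree $k\ge 2$ contains $kd$ points of $Z$.
\item[(E3)] Every irreducible subvariety $Y$ of dimension $m$, $2\le m\le n-2$, satisfies
$$\sum_{p\in Z}\mult_pY\le w_m\deg Y.$$
\item[(E4)] Every hypersurface of degree $d-1$ misses at least $(d-1)^{n-1}$ points of $Z$.
\end{itemize}
Every eigenconfiguration satisfies them (Theorem \ref{necessary}). We prove in Theorem \ref{converse} that \emph{if $n=3$ and $d\ge 10$, or if $n\ge4$ and $d\ge n^5$, then $Z$ is an eigenconfiguration if and only if {\rm (E1)--(E4)} hold.} Nothing is assumed about the Hilbert function or the syzygies of $Z$, nor even about the number of its equations. Condition (E3) is empty in $\PP^3$. Some restriction on $d$ is needed, because the statement fails for $n=d=3$ (Example \ref{ex:fail}); we do not determine the best one.

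We then treat symmetric tensors, with no restriction on $d\ge3$. By Theorem \ref{symmetric}, an eigenconfiguration $Z$ comes from a symmetric tensor if and only if, for each $p\in Z$, every hypersurface of degree $d$ that contains $Z$ and is singular at $p$ has a traceless Hessian there. This is an analogue of the orthogonality of the eigenvectors of a symmetric matrix. For plane cubics the condition is classical: it is due to Bateman \cite{Ba}, see \cite[Theorem 8.1]{O}, and it is tied to L\"uroth quartics \cite{OS}. Corollary \ref{fifteen} spells out the case of cubic surfaces.

The proof of Theorem \ref{converse} has three parts. First, $w_n$ is close to the B\'ezout number $d^n$, so the equations of $Z$ define a pencil of small degree on a complete intersection curve. We extend this pencil to $\PP^n$, one dimension at a time, and get a syzygy of degree $n-1$. Such extensions were studied by Serrano \cite{S}, and we use the vector bundle method of Lazarsfeld \cite{Laz} and Paoletti \cite{P}; the link between many base points and syzygies of low degree is familiar from the work of du Plessis and Wall \cite{dPW}. Next, the syzygy defines a reflexive sheaf of rank $n$, and a finer count of points bounds its second Chern class. Finally, (E2)--(E4) bound the degrees of its subsheaves, and this forces it to be a twist of the tangent bundle.

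\vskip 2mm
\noindent{\bf Notation.} We write $R=\CC[x_0,\dots,x_n]$ and $\PP^n=\Proj(R)$, and we assume $n\ge2$ and $d\ge 3$. The hyperplane class is $H$ and the tangent bundle is $\sT$. Chern classes and Chern characters on $\PP^n$ are regarded as numbers. In (E2), curves are reduced, but they may be reducible.

\section{Preliminaries}

In this section we fix the terminology and collect the elementary estimates that will be used later. Equations \eqref{eq:eigen} depend only on the forms $g_i$, so we identify a tensor with $T=(g_0,\dots,g_n)\in R_{d-1}^{\,n+1}$, that is, with a partially symmetric tensor.

\begin{definition}
The \emph{eigenscheme} $E(T)\subset\PP^n$ is the subscheme defined by the $2\times2$ minors of
\begin{equation}\label{eq:matrix}
\begin{pmatrix}x_0&x_1&\cdots&x_n\\ g_0&g_1&\cdots&g_n\end{pmatrix}.
\end{equation}
If $g_i=\partial_if$ with $f\in R_d$, it is denoted by $E(f)$. An \emph{eigenconfiguration} is a finite and reduced eigenscheme.
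\end{definition}

\begin{lemma}\label{basic}
The eigenschemes of order $d$ are the zero schemes of the global sections of $\sT(d-2)$. If $E(T)$ is finite, then it has length $w_n$, and its saturated ideal is minimally generated by the $\binom{n+1}{2}$ minors of \eqref{eq:matrix}.
\end{lemma}

\begin{proof}
The first claim and the equality $c_n(\sT(d-2))=w_n$ follow from the Euler sequence $0\to\sO(d-2)\to\sO(d-1)^{n+1}\to\sT(d-2)\to0$. The last claim follows from the Eagon--Northcott complex; see \cite[Section 2]{BGV2}.
\end{proof}

We shall use B\'ezout's theorem in the following form.

\begin{lemma}\label{bezout}
Let $B\subset\PP^n$ be a closed subscheme of pure dimension $r$, and let $\Gamma$ be cut out on $B$ by forms of degree at most $d$. Then $\Gamma$ has at most $d^r\deg B$ isolated points. If $B$ is a complete intersection and $\Gamma$ is finite, then $\length\Gamma\le d^r\deg B$.
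\end{lemma}

\begin{proof}
Take $r$ general elements of degree $d$ of the ideal generated by the given forms. They cut on $B$ the union of $\Gamma$ and a finite set, so the isolated points of $\Gamma$ remain isolated. The first bound is now the refined B\'ezout theorem \cite[Section 12.3]{F}. In the second case, $\Gamma$ is a subscheme of a finite complete intersection of length $d^r\deg B$.
\end{proof}

For $m\ge2$ we set $b_m=\binom{m-1}{2}+1$. Since $w_m=d(d-1)^{m-1}+w_{m-2}$ and $0<w_{m-2}\le d^{m-2}$, Taylor's formula for $(d-1)^{m-1}$ gives
\begin{equation}\label{eq:w}
d^m-(m-1)d^{m-1}\ \le\ w_m\ \le\ d^m-(m-1)d^{m-1}+b_md^{m-2}.
\end{equation}

The next example shows that the bounds in (E3) and (E4) are attained.

\begin{example}
The eigenpoints of $x_0^d+\dots+x_n^d$ are the $w_n$ points whose nonzero coordinates all have the same $(d-2)$-th power. A coordinate subspace of dimension $m$ contains $w_m$ of them. The hypersurface $x_0(x_0^{d-2}-x_1^{d-2})=0$ misses exactly those with $x_0\ne0$ and $x_1=0$, and there are $(d-1)^{n-1}$ of these.
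\end{example}

\section{Eigenpoints on subvarieties}

We begin with the necessity of our conditions. The result extends the bound for curves in \cite[Section 5]{BGV2}, and it sharpens the bound for hypersurfaces in \cite[Section 3]{BM}.

\begin{theorem}\label{necessary}
Every eigenconfiguration $Z=E(T)\subset\PP^n$ satisfies {\rm (E1)--(E4)}. Moreover, the inequality in {\rm (E3)} holds for $1\le m\le n-1$.
\end{theorem}

\begin{proof}
Condition (E1) holds by definition. For $y\notin Z$, let $L_y$ be the line joining $y$ to $g(y)=(g_0(y):\dots:g_n(y))$. Its Pl\"ucker coordinates are the minors of \eqref{eq:matrix} at $y$; the map $y\mapsto L_y$ is the Laguerre map of \cite{BGV2}.

Let $Y$ be irreducible of dimension $m$, with $1\le m\le n-1$. Let $\pi:Y\to\PP^m$ be the projection from a general linear space $\Lambda$ of dimension $n-m-1$. Applying the same linear map to $(g_0,\dots,g_n)$, we obtain a section of $\pi^*(\sT_{\PP^m}(d-2))$. This section vanishes on $Z\cap Y$, and it vanishes at $y\notin Z$ exactly when $L_y$ meets $\Lambda$. Meeting a given line is a condition of codimension $m$ on $\Lambda$, so the section has finitely many zeros. Their multiplicities add up to the top Chern number $w_m\deg Y$. The multiplicity at $p$ is the Samuel multiplicity of a parameter ideal of $\sO_{Y,p}$, so it is at least $\mult_pY$. This proves (E3).

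Now let $Y$ be a connected curve of degree $k$ containing $kd$ points of $Z$, with components $Y_i$ of degree $k_i$. Each $Y_i$ contains at most $k_id$ points of $Z$. Hence it contains exactly $k_id$, and no point of $Z$ lies on two components. If a form in $I(Z)_d$ does not vanish on $Y_i$, then its divisor on the normalization of $Y_i$ has degree $k_id$, and so it is the reduced preimage of $Z\cap Y_i$. Thus all the minors are proportional on $Y_i$, and $L_y$ is constant for $y\in Y_i\setminus Z$. As $y\in L_y$, we get $Y_i=L_y$ for all these $y$. Two distinct components therefore cannot meet. So $k=1$, which proves (E2).

For (E4) we use Lazarsfeld's gonality bound \cite[Exercise 4.12]{Laz} (see also \cite{HLU}): on a smooth complete intersection curve of type $2\le a_1\le\dots\le a_n$ in $\PP^{n+1}$, every nonconstant rational function has degree at least $(a_1-1)a_2\cdots a_n$. Replacing each $g_i$ by $g_i+x_iq$, with $q\in R_{d-2}$ general, we may assume that $\lambda\neq0$ in \eqref{eq:eigen} at every point of $Z$. The forms
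$$
F_i=g_i-t^{d-2}x_i,\qquad i=0,\dots,n,
$$
then vanish in $\PP^{n+1}$ exactly at $(0:\dots:0:1)$ and at $d-2$ points above each point of $Z$. These are $1+(d-2)w_n=(d-1)^{n+1}$ points, so the intersection is transversal. By Bertini's theorem, $n$ general linear combinations of the $F_i$ define a smooth connected curve $C$. Let $F$ be a further general combination, and let $0\ne h\in R_{d-1}$. Since $h$ does not involve $t$, it is not a linear combination of the $F_i$, and hence $h/F$ is not constant on $C$. Its poles are simple, and their number is $(d-2)\,|Z\setminus V(h)|$. By the gonality bound, this number is at least $(d-2)(d-1)^{n-1}$.
\end{proof}

\section{Syzygies of finite base loci}

In this section we use only (E1) and the number of points. We set
$$
d_0(3)=10,\qquad d_0(n)=n^5\quad\text{for } n\ge4.
$$
If $f$ is a nonconstant rational function on a smooth irreducible variety $X\subset\PP^n$, we denote by $\gamma(f)$ the degree of its polar divisor divided by $\deg X$. The following lemma is an instance of the method of \cite{Laz,P}.

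\begin{lemma}\label{extension}
Let $X\subset\PP^n$ be smooth and irreducible of dimension $j\ge2$, and let $X'\in|\sO_X(d)|$ be smooth and irreducible. Let $f$ be a nonconstant rational function on $X'$ with $\gamma(f)<d/4$. Then $f$ is the restriction of a rational function $\tilde f$ on $X$ such that
$$
\gamma(\tilde f)<d/2,\qquad \gamma(\tilde f)\bigl(d-\gamma(\tilde f)\bigr)\le d\,\gamma(f).
$$
In particular, $d/\gamma(\tilde f)>d/\gamma(f)-2$.
\end{lemma}

\begin{proof}
Write $f=s_0/s_1$, where $s_0,s_1$ are sections of a line bundle $\sL$ on $X'$ with no common divisor. Let $\sE$ be the kernel of $(s_0,s_1):\sO_X^2\to\sL$. This map is surjective outside a subset of codimension at least $3$ in $X$. Hence
$$
c_1(\sE)=-dH,\qquad c_2(\sE)\cdot H^{j-2}=\deg\sL=d\,\gamma(f)\deg X,
$$
and so $(4c_2(\sE)-c_1(\sE)^2)\cdot H^{j-2}<0$. By Bogomolov's inequality \cite[Theorem 7.3.1]{HL}, $\sE$ is not slope semistable. It has therefore a saturated subsheaf of rank one, with determinant $\sO_X(-D)$, such that $\gamma'=D\cdot H^{j-1}/\deg X<d/2$. The second Chern class of a torsion-free sheaf of rank one is effective or zero. Together with the Hodge index theorem, this gives
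$$
c_2(\sE)\cdot H^{j-2}\ \ge\ D\cdot(dH-D)\cdot H^{j-2}\ \ge\ \gamma'(d-\gamma')\deg X.
$$
The inclusion of the subsheaf in $\sO_X^2$ is given by two sections $a_0,a_1$ of $\sO_X(D)$, not both zero, with $a_0s_0+a_1s_1=0$ on $X'$. A nonzero section of $\sO_X(D)$ does not vanish on $X'$, because $\deg D<\deg X'$. Thus $a_0$ and $a_1$ are both nonzero on $X'$, and $\tilde f=-a_1/a_0$ restricts to $f$. The two inequalities follow from $\gamma(\tilde f)\le\gamma'<d/2$. The last assertion follows from the identity $d^2/(x(d-x))=d/x+d/(d-x)$.
\end{proof}

\begin{proposition}\label{syzygy}
Let $n\ge3$ and $d\ge d_0(n)$, and let $Z\subset\PP^n$ be a set of $w_n$ points satisfying {\rm (E1)}. Then there are forms $u_0,\dots,u_n$ of degree $d$ that cut out $Z$ as a scheme, and forms $\kappa_0,\dots,\kappa_n$ of degree $n-1$ with no common factor, such that
\begin{equation}\label{eq:syz}
\kappa_0u_0+\dots+\kappa_nu_n=0.
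\end{equation}
Moreover, the codimension $2$ part of the scheme $\Sigma=V(\kappa_0,\dots,\kappa_n)$ has degree
$$\sigma\ge(n-1)^2-b_n.$$
\end{proposition}

\begin{proof}
\emph{Step 1: a syzygy of low degree.} Choose $u_0,\dots,u_n\in I(Z)_d$ general. They cut out $Z$, and any $n$ of them have independent differentials at every point of $Z$. By Bertini's theorem, $X_j=V(u_{j+1},\dots,u_n)$ is smooth of dimension $j$ for $0\le j\le n$, where $X_n=\PP^n$. Being a complete intersection, $X_j$ is irreducible for $j\ge1$. On the curve $C=X_1$, the function $f_1=u_0/u_1$ has simple poles at the points of $X_0\setminus Z$ and no others. Its degree is thus $\delta=d^n-w_n$, and \eqref{eq:w} gives
\begin{equation}\label{eq:delta}
(n-1)d^{n-1}-b_nd^{n-2}\le\delta\le(n-1)d^{n-1}.
\end{equation}
We claim that Lemma \ref{extension} extends $f_1$ successively to functions $f_j$ on $X_j$, up to $j=n$.

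Let $n\ge4$. We have $d/\gamma(f_1)\ge d/(n-1)$, and $d/\gamma(f_j)$ drops by less than $2$ at each step. Since $d\ge2n(n-1)^2$, we have
$$
\frac d{n-1}-2(n-1)\ge\frac dn>4.
$$
So the lemma applies at every step, and $\gamma(f_n)<n$.

Let $n=3$. Then $\gamma(f_1)=2-2/d<d/4$. For $d\ge10$ we have the implication
\begin{equation}\label{eq:three}
x<d/2\ \text{ and }\ x(d-x)\le2d-2\quad\Longrightarrow\quad x<12/5.
\end{equation}
Hence $\gamma(f_2)<12/5<d/4$, and the lemma applies a second time.

In both cases write $f_n=-\kappa_1/\kappa_0$, with $\kappa_0,\kappa_1$ coprime forms of degree $c=\gamma(f_n)$, so that $1\le c<d/2$. The ideal of $C$ is $(u_2,\dots,u_n)$, so no nonzero form of degree $c$ vanishes on $C$. It follows that $\kappa_0u_0+\kappa_1u_1$ vanishes on $C$, and this gives a relation \eqref{eq:syz} of degree $c$.

\smallskip
\emph{Step 2: the degree is $n-1$.} We now apply a general element of $\mathrm{GL}_{n+1}$ to $(u_i)$, and its inverse transpose to $(\kappa_i)$. The properties of the $u_i$ listed above are open, so they persist, and $\kappa_0,\kappa_1$ remain coprime. Put $B=V(\kappa_0,\kappa_1)$. The scheme $B\cap C$ is finite; let $\ell$ be its length. Since $u_0/u_1=-\kappa_1/\kappa_0$ on $C$,
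\begin{equation}\label{eq:count}
\delta=c\,d^{n-1}-\ell .
\end{equation}
For $n\ge4$ we know that $c\le n-1$. For $n=3$, Lemma \ref{bezout} gives $\ell\le c^2d$, hence $c(d-c)\le2d-2$, and $c\le2$ by \eqref{eq:three}. As $d>b_n$, it follows from \eqref{eq:delta} and \eqref{eq:count} that
\begin{equation}\label{eq:ell}
c=n-1,\qquad \ell\le b_nd^{n-2}.
\end{equation}
The sequence $\kappa_0,\kappa_1,u_3,\dots,u_n$ is regular. Indeed, this is an open condition on the element of $\mathrm{GL}_{n+1}$, and since $B\cap C$ is finite it can be achieved by a linear change of $u_2,\dots,u_n$ alone.

\smallskip
\emph{Step 3: the bound on $\sigma$.} Put $b=c^2-\sigma$, and suppose that $b>b_n$. Let
$$
A=R/(\kappa_0,\kappa_1),\qquad A'=A/\Ann(\kappa_2),\qquad B'=\Proj A'\subset B.
$$
Up to a shift, $A'$ is isomorphic to the ideal $\kappa_2A$, so it is unmixed. We shall prove that $\deg B'=b$, and find a form $\varphi$ such that
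\begin{equation}\label{eq:phi}
\varphi u_2\in(u_3,\dots,u_n)A'.
\end{equation}
Granting this, consider the finite scheme $\Gamma=B'\cap V(u_3,\dots,u_n)$. Its length is at least the intersection number $b\,d^{n-2}$. By \eqref{eq:phi}, the module $u_2\sO_\Gamma$ is a quotient of $\sO_\Gamma/\varphi\sO_\Gamma$. Since $\Gamma\cap V(u_2)\subset B\cap C$, we obtain
\begin{equation}\label{eq:lower}
\ell\ \ge\ b\,d^{n-2}-\length\bigl(\Gamma\cap V(\varphi)\bigr).
\end{equation}

Assume first that $n=3$. Then $b\ge3$, so $\sigma\le1$. If $\sigma=1$, the one-dimensional part of $\Sigma$ is a generically reduced line, and this line has multiplicity one in $B$ because $\kappa_0,\kappa_1$ are general in the span of the $\kappa_i$. In either case, the general form $\kappa_2$ vanishes on no component of $B$ that is not contained in $\Sigma$. Thus $B'$ is a curve of degree $b$, without embedded points, which $V(\kappa_2)$ meets in a scheme of length $2b$. By \eqref{eq:syz} we may take $\varphi=\kappa_2$. Then \eqref{eq:lower} gives $\ell\ge3(d-2)>2d$, contrary to \eqref{eq:ell}.

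Assume now that $n\ge4$. Let $P\subset R$ be the subring generated by $n-1$ general linear forms, let $K$ be its fraction field, and put $A_K=A\otimes_PK$. The $P$-module $A$ is free of rank $c^2$, with a homogeneous basis in degrees $i+j$, $0\le i,j\le c-1$. The ideal $(\kappa_2,\dots,\kappa_n)A$ has rank $c^2-\sigma=b$ over $P$. Let $b'=\deg B'\le b$ be the rank of the matrix of multiplication by $\kappa_2$, and let $\varphi\in P$ be a nonzero minor of size $b'$ (with $\varphi=1$ if $b'=0$). Its degree is $b'c$, plus the sum of the degrees of the chosen columns, minus that of the chosen rows. Hence
\begin{equation}\label{eq:degphi}
\deg\varphi\ \le\ b'c+\sum_{0\le i,j\le c-1}|i+j-(c-1)|\ \le\ bc+\frac{c^3}3 .
\end{equation}

By Cramer's rule, the annihilator of $\kappa_2$ in $A_K$ is spanned by homogeneous elements $\psi\in A$ of degree at most $\deg\varphi+2c-2$. For each of them, \eqref{eq:syz} yields
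$$
(\psi\kappa_3)u_3+\dots+(\psi\kappa_n)u_n=0\quad\text{in }A.
$$
The sequence $u_3,\dots,u_n$ is regular in $A$, so the coefficients $\psi\kappa_j$ lie in the ideal that it generates. Their degree is at most $4c^3/3+3c<d$, so they vanish. Thus, in $A_K$, the annihilator of $\kappa_2$ kills every $\kappa_j$. The ring $A_K$ is Artinian and Gorenstein, so each of its ideals equals its double annihilator. Therefore $\kappa_j\in\kappa_2A_K$ for all $j$, and $b'=b$.

Cramer's rule now gives $\varphi\kappa_j=\alpha_j\kappa_2$ with $\alpha_j\in A$. Multiplying \eqref{eq:syz} by $\varphi$, we get $\kappa_2(\varphi u_2+\sum_{j\ge3}\alpha_ju_j)=0$ in $A$, which proves \eqref{eq:phi}. Since $\varphi$ is not a zero divisor in $A$, Lemma \ref{bezout} applied to $V(\kappa_0,\kappa_1,\varphi)$ shows that $\Gamma\cap V(\varphi)$ has length at most $c^2d^{n-3}\deg\varphi$. Combining \eqref{eq:ell}, \eqref{eq:lower} and \eqref{eq:degphi}, we find
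$$
(b-b_n)(d-c^3)\le b_nc^3+\frac{c^5}3 .
$$
Here $b-b_n\ge1$, and $b_n+1\le2c^2/3$ because $c\ge3$. Hence $d\le c^5<n^5$, a contradiction.
\end{proof}

\section{Eigenschemes of partially symmetric tensors}

The converse of Theorem \ref{necessary} requires a criterion for a sheaf to be the twisted tangent bundle. Its proof uses the filtration given by the lines through a point, a device related to the proofs of the Grauert--M\"ulich theorem and of Langer's restriction theorem \cite{Lan}.

\begin{proposition}\label{tangent}
Let $n\ge3$, and let $\sG$ be a reflexive sheaf of rank $n$ on $\PP^n$ with $c_1(\sG)=1$ and $\ch_2(\sG)\ge-1/2$. Assume that
\begin{itemize}
\item[(a)] $\Hom(\sG,\sO)=0$;
\item[(b)] $H^0(\sG(-1))=0$;
\item[(c)] $c_1(\sG')\le1$ for every subsheaf $\sG'\subset\sG$.
\end{itemize}
Then $\sG\cong\sT(-1)$.
\end{proposition}

\begin{proof}
Fix a general point $p$, and then a general flag of linear spaces
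$$p\in\Pi=\Lambda_2\subset\Lambda_3\subset\dots\subset\Lambda_n=\PP^n,\qquad\dim\Lambda_i=i.$$
The restrictions of $\sG$ and $\sG^\vee$ to each $\Lambda_i$ are reflexive \cite[Corollary 1.1.14]{HL}, and $\sG$ is locally free along $\Pi$. Put $\sE=\sG|_\Pi$.

\smallskip
\emph{Step 1: restriction to a line.} Let $\bigoplus_i\sO_L(a_i)$, with $a_1\ge\dots\ge a_n$, be the restriction of $\sG$ to a general line $L$ through $p$. The subbundles $\bigoplus_{a_i\ge j}\sO_L(a_i)$ are defined over the generic point of the family of these lines. Hence they determine a decreasing filtration of $\sG$ by saturated subsheaves $\sG_j$, $j\in\ZZ$. We claim that
\begin{equation}\label{eq:ch}
\ch_2(\sG)\ \le\ \sum_{j\ge1}c_1(\sG_j)-\sum_{j\le0}c_1(\sG/\sG_j)-\frac12\sum_ia_i^2 .
\end{equation}

Let $\widetilde\Pi$ be the blow-up of $\Pi$ at $p$, and let $F$ be the class of a fibre of its ruling. Then $H^2=H\cdot F=1$, $F^2=0$ and $K_{\widetilde\Pi}=-2H-F$. The $\sG_j$ induce a filtration of the pull-back of $\sE$ by saturated subsheaves. Its graded pieces $\sQ_j$ are torsion-free, and $\sQ_j$ restricts to $\sO(j)^{r_j}$ on a general fibre, where $r_j=\#\{i:a_i=j\}$. A general line of $\Pi$ is a general line of $\PP^n$, so
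$$
\delta_j:=c_1(\sQ_j)\cdot H=c_1(\sG_j)-c_1(\sG_{j+1}).
$$
The sheaf $\sQ_j(-(j+1)H)$ restricts to $\sO(-1)^{r_j}$ on a general fibre. Thus its $H^0$ vanishes, and so does its $H^2$ by Serre duality. By Riemann--Roch,
$$
0\ \ge\ \chi\bigl(\sQ_j(-(j+1)H)\bigr)=\ch_2(\sQ_j)-j\delta_j+\tfrac12r_jj^2 .
$$
Adding these inequalities and summing by parts, we get \eqref{eq:ch}.

By (c), we have $c_1(\sG_j)\le1$ and $c_1(\sG/\sG_j)\ge0$. By (b), we have $c_1(\sG_j)\le0$ whenever $\sG_j$ has rank at most one, that is, whenever $j>a_2$. With $t=\max(a_2,0)$, inequality \eqref{eq:ch} therefore gives
$$
\sum_ia_i^2\ \le\ 1+2t-2c_1(\sG/\sG_0).
$$
Suppose that $t\ge1$. Then $a_1^2+a_2^2\ge2t^2$ and $a_3+\dots+a_n\le1-2t$, so $\sum a_i^2\ge2t^2+2t-1$. This forces $t=1$, $(a_i)=(1,1,0,\dots,0,-1)$ and $c_1(\sG/\sG_0)=0$. But then $\sG/\sG_0$ is torsion-free of rank one and degree zero, so it embeds in $\sO$, against (a). Hence $t=0$ and $(a_i)=(1,0,\dots,0)$. Returning to \eqref{eq:ch}, we find $\ch_2(\sG)=-1/2$ and $c_1(\sG_1)=0$.

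\smallskip
\emph{Step 2: restriction to a plane.} On a general line through $p$, a nonzero map $\sO_\Pi(1)\to\sE$ would land in the summand $\sO_L(1)$. It would thus factor through the saturation of the image of $\sG_1$ in $\sE$, which has rank one and degree zero. This is impossible, so $H^0(\sE(-1))=0$. The splitting type gives $H^0(\sE^\vee(-1))=0$, and hence $H^2(\sE(-2))=H^2(\sE(-1))=0$. By Riemann--Roch, $\chi(\sE(-1))=0$ and $\chi(\sE)=n+1$. So $H^1(\sE(-1))=0$, and $\sE$ is $0$-regular. It is therefore generated by its $n+1$ sections, and the kernel of the evaluation map is $\sO_\Pi(-1)$. Since $\sE$ is locally free, we conclude that
$$
\sE\cong\sT_\Pi(-1)\oplus\sO_\Pi^{\,n-2}.
$$

\smallskip
\emph{Step 3: lifting to $\PP^n$.} The modules $H^1_*(\sE)$ and $H^1_*(\sE^\vee)$ reduce to the one-dimensional spaces $H^1(\sE(-2))$ and $H^1(\sE^\vee(-1))$, which are Serre dual. These two spaces cannot both lift to $\Lambda_3$: otherwise their cup product, which is nonzero in $H^2(\sO_\Pi(-3))$, would lift to $H^2(\sO_{\Lambda_3}(-3))=0$. So the restriction map $H^1_*(\sM|_{\Lambda_3})\to H^1_*(\sM|_\Pi)$ is zero for $\sM=\sG$ or for $\sM=\sG^\vee$.

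For this $\sM$, the maps $H^1(\sM|_{\Lambda_3}(k-1))\to H^1(\sM|_{\Lambda_3}(k))$ are all surjective. These groups vanish for $k\ll0$ by reflexivity, so $H^1_*(\sM|_{\Lambda_3})=0$. The same argument gives $H^1_*(\sM|_{\Lambda_i})=0$ for $i=4,\dots,n$. Consequently, $H^0_*(\sM|_\Pi)$ is the quotient of $H^0_*(\sM)$ by a regular sequence of $n-2$ linear forms.

Since $H^0(\sE^\vee)\ne0$, condition (a) excludes $\sM=\sG^\vee$. Hence $H^0_*(\sG)$ has the same graded Betti numbers as $H^0_*(\sE)$ has over the coordinate ring of $\Pi$. We obtain an exact sequence
$$
0\to\sO(-1)\to\sO^{n+1}\to\sG\to0 .
$$
By (a), the $n+1$ linear forms defining the first map are independent. So this is the Euler sequence.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{converse}
Assume that $n=3$ and $d\ge10$, or that $n\ge4$ and $d\ge n^5$. A set $Z\subset\PP^n$ of $w_n$ points is the eigenscheme of a tensor of order $d$ if and only if it satisfies {\rm (E1)--(E4)}.
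\end{theorem}

\begin{proof}
By Theorem \ref{necessary}, only the sufficiency has to be proved. Let $u_i$, $\kappa_i$, $\Sigma$ and $\sigma$ be as in Proposition \ref{syzygy}, and put $c=n-1$. Define a reflexive sheaf $\sS$ of rank $n$ by
$$
0\longrightarrow\sS\longrightarrow\sO^{n+1}\xrightarrow{(\kappa_0,\dots,\kappa_n)}\sI_\Sigma(c)\longrightarrow0,
$$
and let $\sG=\sS(1)$. Then $c_1(\sG)=1$, and the bound on $\sigma$ gives
$$
\ch_2(\sG)=\sigma-\frac{c^2}2-c+\frac n2\ \ge\ -\frac12 .
$$
By \eqref{eq:syz}, $u=(u_0,\dots,u_n)$ is a section of $\sS(d)$. Outside $\Sigma$ the sheaf $\sS$ is a subbundle of $\sO^{n+1}$. Hence, at every $p\in Z\setminus\Sigma$, the section $u$ of $\sS(d)$ vanishes, and its differential is an isomorphism onto the fibre of $\sS(d)$.

The scheme $\Sigma$ lies in a complete intersection of two forms of degree $c$. By Lemma \ref{bezout}, $|Z\cap\Sigma|\le c^2d^{n-2}$. We also note that our assumptions on $d$ imply
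\begin{equation}\label{eq:num}
c^2d^{n-2}<(d-1)^{n-1},\qquad (d+1)\,c^2d^{n-2}<w_n .
\end{equation}
In particular, by (E4), no nonzero form of degree at most $d-1$ vanishes on $Z\setminus\Sigma$. We now check conditions (a), (b) and (c) of Proposition \ref{tangent}.

\smallskip
\emph{Condition {\rm (a)}.} Let $\theta:\sS\to\sO(-1)$ be a morphism. The form $\theta(u)$ has degree $d-1$ and vanishes on $Z\setminus\Sigma$, so it is zero. Differentiating, we see that $\theta$ vanishes on the fibre of $\sS$ at each point of $Z\setminus\Sigma$. Now apply $\theta$ to the Koszul syzygies $\kappa_ie_j-\kappa_je_i\in H^0(\sS(c))$. The resulting forms have degree $c-1$ and vanish on $Z\setminus\Sigma$, so they are zero. Since these syzygies generate $\sS(c)$ outside $\Sigma$, we get $\theta=0$.

\smallskip
\emph{Condition {\rm (b)}.} Suppose that $H^0(\sS)\ne0$, that is, the $\kappa_i$ are linearly dependent. After a linear change of the $u_i$ we may assume $\kappa_0=0$. Consider the scheme $Y=V(u_1,\dots,u_n)$. Since $Y\cap V(u_0)=Z$ as schemes, we have $\dim Y\le1$, and $u_0$ generates the maximal ideal of $\sO_{Y,p}$ for every $p\in Z$. Therefore a reduced curve of degree $k$ in $Y$ meets $V(u_0)$ transversally, in $kd$ points of $Z$. By (E2), the one-dimensional components of $Y$ are pairwise disjoint lines. Each of them contains $d$ points of $Z$, and $Y$ is generically reduced along it.

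Outside $\Sigma$, the kernel $\sS''$ of $(\kappa_1,\dots,\kappa_n):\sO^n\to\sO(c)$ is a vector bundle of rank $n-1$, and $Y$ is the zero scheme of a section of $\sS''(d)$. So $Y\setminus\Sigma$ is a local complete intersection of pure dimension one. In particular, every point of $Z\setminus\Sigma$ lies on one of the lines. By \eqref{eq:num}, more than $c^2d^{n-2}$ of the lines are not contained in $\Sigma$. If such a line meets $\Sigma$, it does so at an isolated point of $Y\cap\Sigma$. By Lemma \ref{bezout} there are at most $c^2d^{n-2}$ such points. Hence one of the lines, say $L$, is disjoint from $\Sigma$.

Near $L$ the scheme $Y$ is Cohen--Macaulay and generically reduced, so it coincides with $L$. The normal bundle of $L$ is then $\sS''(d)|_L$, which has degree $(n-1)d-c=(n-1)(d-1)$. But the normal bundle of a line has degree $n-1$, a contradiction.

\smallskip
\emph{Condition {\rm (c)}.} Let $\sS'\subset\sS$ be a saturated subsheaf of rank $m$, with $1\le m\le n-1$, and write $c_1(\sS')=-a$. It is saturated in $\sO^{n+1}$ as well. Its Pl\"ucker coordinates are forms of degree $a\ge0$ with no common factor, and $\sS'$ is a subbundle outside their zero locus $\Sigma'$. Suppose that $c_1(\sS'(1))\ge2$, that is,
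$$
a\le m-2 .
$$
Then $m\ge2$. If $m=n-1$, the quotient $\sG/\sS'(1)$ has rank one and negative degree, against (a). So $2\le m\le n-2$.

Put $U=\PP^n\setminus(\Sigma\cup\Sigma')$. By Lemma \ref{bezout}, $|Z\cap\Sigma'|\le a^2d^{n-2}$, so \eqref{eq:num} provides a point $p\in Z\cap U$. On $U$, the image of $u$ in the rank $n-m$ bundle $(\sS/\sS')(d)$ vanishes at $p$, with surjective differential. Let $Y$ be the closure of the component through $p$ of its zero locus. Then $Y$ is irreducible of dimension $m$, and $u(y)$ lies in the fibre of $\sS'(d)$ for all $y\in Y\cap U$. Let $k=\deg Y$.

Choose a general linear map $v:\CC^{n+1}\to\CC^m$. The $m$ components of $v(u)$ are general members of a linear system with base scheme $Z$. They cut $Y$ in $kd^m$ points, counted with multiplicities. At a point $q\in Z\cap Y$ their differentials are general, so the multiplicity is $\mult_qY$ by \cite[Corollary 12.4]{F}. By Bertini's theorem, the remaining points have multiplicity one and lie in $U$.

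At each of these remaining points, $u$ gives a nonzero vector in the fibre of $\sS'$ which is killed by $v$. So they all lie on the zero locus of $\det(v|_{\sS'})$. This is a form of degree $a$, and it does not vanish at $p$ because $v$ is general. By Lemma \ref{bezout}, there are at most $kad^{m-1}$ remaining points. Using \eqref{eq:w} and $d>b_m$, we obtain
$$
\sum_{q\in Z}\mult_qY\ \ge\ k\bigl(d^m-(m-2)d^{m-1}\bigr)\ >\ kw_m,
$$
which contradicts (E3).

\smallskip
Proposition \ref{tangent} now gives $\sS\cong\sT(-2)$. So $u$ corresponds to a section $s$ of $\sT(d-2)$, and by Lemma \ref{basic} the zero scheme of $s$ is an eigenscheme $E(T)$. Each $u_i$ is the image of $s$ under a morphism $\sT(d-2)\to\sO(d)$, so $E(T)$ is a subscheme of $Z$. It is thus finite, hence of length $w_n$, and we conclude that $E(T)=Z$.
\end{proof}

\begin{remark}
The sections of $\sT(d-2)$ define the foliations by curves of degree $d-1$ on $\PP^n$. In the same range of $d$, Theorem \ref{converse} therefore characterizes the singular sets of the foliations whose singularities are all nondegenerate.
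\end{remark}

The following examples show that (E1) alone is never enough in $\PP^3$, and that the theorem does not hold for all $d$.

\begin{example}\label{ex:fail}
(1) Let $\sN$ be a null correlation bundle on $\PP^3$. A general section of $\sN(d-1)$ vanishes on a smooth connected curve of degree $(d-1)^2+1$. This curve is cut out by surfaces of degree $d$, because $\sN(1)$ is globally generated. Its intersection with a general surface of degree $d$ is a set of $w_3$ points that satisfies (E1) and violates (E2).

(2) Let $n=d=3$, and let $Z$ be a set of $15$ general points. Its ideal is generated by five cubics \cite{BG}. So (E1) holds, and by Lemma \ref{basic} $Z$ is not an eigenscheme. A quadric misses at least six points of $Z$, which gives (E4). If (E2) failed, some irreducible curve of degree $k\le5$ would contain $3k$ points of $Z$. This is impossible for plane curves. The nonplanar curves of degree $k\le5$ depend on at most $4k$ parameters, so they pass through at most $2k$ general points. Hence $Z$ satisfies (E1)--(E4).
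\end{example}

\section{Eigenschemes of symmetric tensors}

It remains to decide which eigenconfigurations come from a form. Let $q=x_0^2+\dots+x_n^2$, and let $\Delta=\partial_0^2+\dots+\partial_n^2$ be the Laplacian. We say that a singular point $p$ of a hypersurface $F=0$ is \emph{rectangular} if $\Delta F(p)=0$. For a node of a plane curve with $q(p)\ne0$, this means that the two branches are perpendicular. Consider the condition
\begin{itemize}
\item[(S)] If a hypersurface of degree $d$ contains $Z$ and is singular at a point $p\in Z$, then $p$ is a rectangular singular point.
\end{itemize}
Its necessity for $n=2$ and $d=3$ is the result of Bateman recalled in the introduction.

\begin{theorem}\label{symmetric}
Let $n\ge2$ and $d\ge3$. An eigenconfiguration $Z\subset\PP^n$ of order $d$ is the eigenscheme of a form of degree $d$ if and only if it satisfies {\rm (S)}. In particular, for $n$ and $d$ as in Theorem \ref{converse}, a set of $w_n$ points is the eigenscheme of a symmetric tensor of order $d$ if and only if it satisfies {\rm (E1)--(E4)} and {\rm (S)}.
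\end{theorem}

\begin{proof}
Let $Z=E(T)$ with $T=(g_0,\dots,g_n)$, and put $\omega=\sum g_i\,\dd x_i$. We first show that (S) is equivalent to
\begin{equation}\label{eq:closed}
\dd q\wedge\dd\omega=0 .
\end{equation}
By Lemma \ref{basic}, the linear map
$$
\textstyle\bigwedge^2\CC^{n+1}\longrightarrow I(Z)_d,\qquad a\wedge b\longmapsto F_{ab}=(a\cdot x)(b\cdot g)-(b\cdot x)(a\cdot g),
$$
is surjective. Fix $p\in Z$. As $Z$ is reduced, the differentials at $p$ of the forms in $I(Z)_d$ span a space of dimension $n$. So the bivectors whose image is singular at $p$ form a subspace of dimension $\binom{n+1}2-n=\binom n2$. For $a,b\in p^\perp$, all four factors in $F_{ab}$ vanish at $p$. Hence this subspace is $\bigwedge^2p^\perp$, and for such $a,b$ we have
$$
\Delta F_{ab}(p)=2\bigl(\partial_a(b\cdot g)-\partial_b(a\cdot g)\bigr)(p)=2\,\dd\omega_p(a,b).
$$
Since $p^\perp$ is the kernel of $\dd q_p\neq0$, condition (S) says that $\dd q\wedge\dd\omega$ vanishes at every point of $Z$. The coefficients of this $3$-form have degree $d-1$, and $I(Z)_{d-1}=0$. So (S) is equivalent to \eqref{eq:closed}.

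If $Z=E(f)$, we may take $\omega=\dd f$, and \eqref{eq:closed} holds. Conversely, we claim that every $1$-form $\omega$ with homogeneous coefficients that satisfies \eqref{eq:closed} can be written as $\dd f+h\,\dd q$, with $f$ and $h$ homogeneous. We argue by induction on the degree, as in \cite[Section 3]{BGV2}. The Koszul complex of $x_0,\dots,x_n$ is exact, so $\dd\omega=\dd q\wedge\omega_1$, where $\omega_1$ is zero or has lower degree than $\omega$. Differentiating gives $\dd q\wedge\dd\omega_1=0$, so $\omega_1=\dd f_1+h_1\,\dd q$. Then $\omega+f_1\,\dd q$ is closed, hence exact, and the claim follows. Thus $g_i=\partial_if+2hx_i$ for all $i$, and $Z=E(f)$.
\end{proof}

We end with Question 16 of \cite{RS}. By Example \ref{ex:fail}, conditions (E1)--(E4) do not suffice when $n=d=3$. In this case they can be replaced by the elementary description of eigenpoints through projection (cf.\ \cite{CGKS}).

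\begin{corollary}\label{fifteen}
A set $Z\subset\PP^3$ of $15$ points is the eigenscheme of a cubic surface if and only if the following two conditions hold:
\begin{itemize}
\item[(1)] there are four quadrics of $\PP^4$ meeting in exactly $16$ points, such that $Z$ is the projection of $15$ of these points from the remaining one;
\item[(2)] every cubic surface that contains $Z$ and is singular at a point of $Z$ has a rectangular singularity there.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{symmetric}, it is enough to show that (1) characterizes the eigenconfigurations of order $3$. If $Z=E(T)$, the quadrics $g_i-tx_i$ meet at $o=(0:0:0:0:1)$ and at one point above each point of $Z$. Conversely, assume (1), and choose coordinates in which the projection has centre $o$ and forgets $t$. The four quadrics are transversal at $o$, so their span has a basis of the form $g_i-tx_i$, with $g_i\in R_2$. For $T=(g_0,\dots,g_3)$, the support of $E(T)$ is $Z$. By Lemma \ref{basic}, $E(T)$ has length $15$, so it equals $Z$.
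\end{proof}

\end{document}
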